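# A short proof of Vignéras's theorem on the Colmez functor for $GL(2,F)$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a non-archimedean local field $F$ of either characteristic, with ring of integers $O_F$, uniformizer $p_F$ and residue field $\mathbf F_q$ of characteristic $p$. When $F=\mathbf Q_p$ we take $p_F=p$. The coefficient ring $o$ is the ring of integers of a finite extension $L/\mathbf Q_p$, with uniformizer $p_L$ and residue field $k$. Put $G=GL(2,F)$ and $K=GL(2,O_F)$, and let $Z$ be the centre of $G$.

A smooth representation $V$ of $G$ on a torsion $o$-module is *admissible* if $V^H$ is finite for every compact open subgroup $H$. It is *finitely presented* if, for some finitely generated $KZ$-subrepresentation $V_0$, the map $\operatorname{ind}_{KZ}^G V_0\to V$ is onto with finitely generated kernel. We write $\mathcal M^{apf}(G)$ for the category of admissible finitely presented representations, and $\mathcal M^{alf}(G)$ for that of admissible representations of finite length. We write $\mathcal M^f_o(\mathrm{Gal}_{\mathbf Q_p})$ for the continuous representations of the absolute Galois group of $\mathbf Q_p$ on finite $o$-modules.

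Colmez [C] attached Galois representations to representations of $GL(2,\mathbf Q_p)$ by way of $(\varphi,\Gamma)$-modules. Vignéras [V1] extended his construction as follows.

**Theorem 1.**

1. *A smooth torsion representation of $G$ is admissible and finitely presented if and only if it has finite length and its irreducible subquotients are admissible and finitely presented.*
2. *If $F$ is a finite extension of $\mathbf Q_p$, the construction of §4 and §5.4 defines a contravariant functor $\mathcal V:\mathcal M^{apf}(G)\to\mathcal M^f_o(\mathrm{Gal}_{\mathbf Q_p})$. It is the functor of [V1].*
3. *If $F=\mathbf Q_p$, then $\mathcal M^{apf}(G)=\mathcal M^{alf}(G)$, the functor $\mathcal V$ is exact, and it agrees with Colmez's functor on representations with a central character.*

As in [V1], Colmez's functor is taken in its contravariant normalization. For $F\ne\mathbf Q_p$, supersingular representations are now known not to be finitely presented [H, Sc, W]. We do not use this.

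The proof in [V1] reduces part 1, by dévissage and extension of scalars, to several theorems of Hu [H] on quotients of $\operatorname{ind}_{KZ}^G\sigma$ with $\sigma$ irreducible. For part 3 it quotes the finite presentation of the irreducible admissible representations [V2]. Another approach to these finiteness questions, in characteristic $0$, uses coherent rings: skew polynomial rings and their Tor groups in [E, Sc], and amalgams of Iwasawa algebras in [Sh].

We use none of these results, and no classification of representations. The only inputs beyond elementary facts are the topological Nakayama lemma, the noetherianity of Iwasawa algebras in characteristic $0$, and Fontaine's equivalence.

The proof rests on a technical theorem about a monoid. Let $B$ be the upper triangular subgroup of $G$, let $B_0=B\cap K$, and let $T_0$ be the diagonal subgroup of $K$. Put
$$u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad t=\begin{pmatrix}p_F&0\\0&1\end{pmatrix},\qquad U_n=u(p_F^nO_F),\qquad B^+=B_0Zt^{\mathbf N}.$$
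Let $U(q)$ be the set of the $u(a)$ with $a$ zero or a Teichmüller representative. It represents $U_0/U_1$. For a $B^+$-module $M$, subject to the conventions of §2, define
$$\Phi_M:M^q\to M,\quad (m_u)\mapsto\sum_{u\in U(q)}ut\,m_u,\qquad\qquad A=\sum_{u\in U(q)}ut .$$
Call $M$ *almost étale* if it is finitely generated and $\ker\Phi_M$ is finite. Call $m\in M$ *$A$-finite* if the set $\{A^jm\}_{j\ge0}$ is finite.

**Theorem 2.** *Let $M$ be an almost étale $B^+$-module whose $U_0$-fixed vectors are $A$-finite. There is a finite $o$-submodule $E\subset M$ such that every $B^+$-submodule $N$ is generated by $N\cap E$. Every subquotient of $M$ is almost étale and has finitely many $U_0$-fixed vectors.*

To deduce Theorem 1, we show that finite presentation and admissibility of $V$ correspond to the two hypotheses of Theorem 2 for $M=\langle B^+V_0\rangle$. This also shows that an object of $\mathcal M^{apf}(G)$ has only finitely many subrepresentations.

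One point needs care in characteristic $p$. The arXiv version of [V1] quotes the stability of admissibility under quotients, which fails for general groups over such fields [AHV, §4]. Lemma 2 below takes its place.

Several ideas are borrowed. The module $\langle B^+V_0\rangle$, the finiteness of its intersection with the opposite half of the tree, and the functor itself come from [C] and [V1]. The device of playing admissibility against the fact that $A$ raises a filtration is Hu's [H], and the second step of Lemma 2 is in the spirit of his treatment of characteristic $p$. The systematic use of $\Phi_M$ and the rank count in Proposition 4 are Emerton's [E]. Looking for Iwahori-fixed vectors in a $B^+$-span goes back at least to Paškūnas [P]. The cores of §3 are a one-sided form of Colmez's standard presentations, and resemble Anderson's nuclei [An]. The simplification offered here lies in Theorem 2, in Lemma 2, and in the descending sequence used for Proposition 4.

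## 2. Smooth torsion representations

From now on, all representations are smooth and killed by a power of $p_L$, and when $Z$ acts, each vector generates a finite $Z$-module. A finite subset of a $B^+$-module then lies in a finite $B_0Z$-stable $o$-submodule. In a representation of $G$ it lies in a finite $KZ$-stable one.

These conventions lose nothing for Theorem 1. They hold for every finitely generated admissible representation $V$, because $Z$ preserves the finite modules $V^H$, and they pass to subquotients.

Let $X$ be a representation of a pro-$p$ group $P$, and let $X^\vee=\operatorname{Hom}_o(X,L/o)$ with the contragredient action. We use three standard facts.

* **(2.1)** If $X\neq0$, then $X^P\ne0$.
* **(2.2)** If $X^P$ is finite, so is $X^{P'}$ for every open subgroup $P'$. Indeed, for $P'$ normal the augmentation ideal of $(o/p_L^n)[P/P']$ is nilpotent.
* **(2.3)** $X^P$ is finite if and only if $X^\vee$ is finitely generated over $o[[P]]$ (topological Nakayama lemma). So if $o[[P]]$ is noetherian, finiteness of the invariants passes to quotients of $X$.

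In characteristic $0$, the ring $o[[U_0]]$ is a ring of power series in finitely many variables, hence noetherian. In the last paragraph of §5 we also use Lazard's theorem [L] that $o[[P]]$ is noetherian for a compact $p$-adic analytic group $P$.

## 3. Representations of the monoid $B^+$

### 3.1. Cores

Let $M$ be a $B^+$-module. For an $o$-submodule $X$ put $\Phi X=\Phi_M(X^q)$. If $X$ is $B_0Z$-stable, then $\Phi X$ is the span of $U_0tX$ and is again $B_0Z$-stable. The $B^+$-submodule generated by $X$ is then the union of the modules
$$X_n=X+\Phi X+\dots+\Phi^nX,\qquad\text{and}\qquad X_{n+1}=X+\Phi X_n .$$
In particular $\Phi_M$ has finite cokernel when $M$ is finitely generated.

We have $A^j=\sum ut^j$, with $u$ running over representatives of $U_0/U_j$. The operator $A$ preserves $M^{U_0}$ and commutes there with $T_0Z$. We also note:

* **(3.1)** If $N\subset M$ is a $B^+$-submodule of finite index, then $\ker\Phi_N$ has finite index in $\ker\Phi_M$, and $N^{U_0}$ has finite index in $M^{U_0}$.

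**Definition.** A *core* of $M$ is a finite $B_0Z$-stable $o$-submodule $E$ that generates $M$ and satisfies $\Phi_M^{-1}(E)\subset E^q$.

A module with a core is almost étale.

**Lemma 1.**

a) *If $M$ is almost étale and generated by a finite $B_0Z$-stable $X$, then $X_n$ is a core for all large $n$.*

b) *If $E$ is a core and $Am\in E_{n+1}$ with $n\ge 0$, then $m\in E_n$. Every $A$-finite vector lies in $E$.*

c) *If $E$ is a core and the submodule $N$ is generated by $N\cap E$, then the image of $E$ is a core of $M/N$.*

*Proof.* All three parts use the identity $\Phi_M^{-1}(X+\Phi Y)=\Phi_M^{-1}(X)+Y^q$.

a) The module $\Phi_M^{-1}(X)$ is finite, so it lies in $X_n^q$ for large $n$. Then $\Phi_M^{-1}(X_n)\subset\Phi_M^{-1}(X+\Phi X_n)=X_n^q$.

b) We have $\Phi_M^{-1}(E_{n+1})=\Phi_M^{-1}(E+\Phi E_n)=E_n^q$, and $Am=\Phi_M(m,\dots,m)$. This gives the first claim. If $m$ is $A$-finite, all its iterates lie in one $E_j$. From $A^jm\in E_j$ we get $m\in E$.

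c) Since $N=(N\cap E)+\Phi N$, we have $\Phi_M^{-1}(E+N)=\Phi_M^{-1}(E+\Phi N)\subset E^q+N^q$. ∎

### 3.2. Quotients and the proof of Theorem 2

**Lemma 2.** *If $M^{U_0}$ is finite and $N$ is a $B^+$-submodule of $M$, then every $U_0$-fixed vector of $M/N$ is $A$-finite.*

*Proof.* In characteristic $0$, the module $(M/N)^{U_0}$ is finite by (2.3). Assume that $F$ has characteristic $p$.

*Step 1: we may assume that $A$ is nilpotent on $N^{U_0}$.* Let $Y=A^i(N^{U_0})$ for $i$ large, so that $A$ is bijective on $Y$. Since $Y=AY\subset\Phi Y$, the modules $\Phi^jY$ increase, and their union $N_1$ is a $B^+$-submodule of $N$.

Consider the surjection
$$\bigoplus_{u\in U_0/U_j}Y\longrightarrow\Phi^jY,\qquad (y_u)\mapsto\sum ut^jy_u .$$
It is $U_0$-equivariant for the action permuting the summands. On invariants it is $A^j:Y\to Y$, so it is injective by (2.1). Thus $\Phi^jY$ is an induced $U_0/U_j$-module with invariants $Y$. Passing to the limit gives $N_1^{U_0}=Y$ and $H^1(U_0,N_1)=0$.

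Therefore $(M/N_1)^{U_0}=M^{U_0}/Y$ is finite, and $A$ is nilpotent on $(N/N_1)^{U_0}=N^{U_0}/Y$. Replace $M,N$ by $M/N_1,N/N_1$.

*Step 2.* In characteristic $p$ the set $U(q)$ is a group, so $u(a+p_Fx)A=Au(x)$ for $a\in\mathbf F_q$ and $x\in O_F$. Iterating,
$$u(c+p_F^rx)\,A^r=A^r\,u(x)\qquad\Big(c\in\sum_{i<r}\mathbf F_q\,p_F^i,\ \ x\in O_F\Big).\tag{3.2}$$
Taking $c=0$ shows that $N'=\bigcup_r\ker(A^r|_N)$ is $U_0$-stable.

Suppose that $m\in M$ is $U_0$-fixed modulo $N'$. The vectors $(u-1)m$, for $u\in U_0$, are finite in number, so a single $A^r$ kills them all. By (3.2), $A^rm\in M^{U_0}$.

If moreover $m\in N$, then $A^rm\in N^{U_0}\subset N'$, so $m\in N'$. Hence $(N/N')^{U_0}=0$, and $N'=N$ by (2.1). Thus every $m\in M$ that is fixed modulo $N$ has an iterate $A^rm$ in the finite $A$-stable module $M^{U_0}$. ∎

*Proof of Theorem 2.* Choose a core $E$ by Lemma 1 a). By Lemma 1 b), $M^{U_0}\subset E$ is finite.

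Let $N$ be a submodule, and let $N'\subset N$ be the submodule generated by $N\cap E$. The image $\bar E$ of $E$ in $M/N'$ is a core by Lemma 1 c). By Lemmas 2 and 1 b), $(M/N')^{U_0}\subset\bar E$. But $N/N'$ meets $\bar E$ trivially, because
$$N\cap(E+N')=(N\cap E)+N'=N'.$$
So $N/N'$ has no nonzero fixed vector, and $N=N'$.

We have also shown that $\ker\Phi_{M/N}$ and $(M/N)^{U_0}$ are finite. Both properties pass to the submodules of $M/N$, and these are finitely generated by the first assertion. ∎

## 4. $(\varphi,\Gamma)$-modules

In this section $F/\mathbf Q_p$ is finite, of degree $d$ and ramification index $e$. Write $o[[\mathbf Z_p]]=o[[\xi]]$ with $\xi=[1]-1$. Let $\mathcal O_{\mathcal E}$ be the $p$-adic completion of $o[[\xi]][1/\xi]$, and let $\Lambda=o[[U_0]]$.

Multiplication by $p$ and by $\Gamma=\mathbf Z_p^\times$ on $\mathbf Z_p$ and $O_F$ gives an endomorphism $\varphi$ and an action of $\Gamma$ on both $\mathcal O_{\mathcal E}$ and $\Lambda$. The homomorphism
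$$\Lambda\to\mathcal O_{\mathcal E},\qquad u(x)\mapsto(1+\xi)^{\operatorname{tr}_{F/\mathbf Q_p}x},$$
commutes with $\varphi$ and $\Gamma$.

An *étale $(\varphi,\Gamma)$-module* is a finitely generated $\mathcal O_{\mathcal E}$-module $D$ with commuting semilinear actions of $\varphi$ and $\Gamma$, the latter continuous, such that $\varphi$ induces an isomorphism $\mathcal O_{\mathcal E}\otimes_{\varphi}D\to D$. By Fontaine [F], those of finite length form an abelian category equivalent to $\mathcal M_o^f(\mathrm{Gal}_{\mathbf Q_p})$.

Let $\tau=\operatorname{diag}(p,1)\in t^eT_0$, and let $\gamma\in\Gamma$ act on $B^+$-modules as $\operatorname{diag}(\gamma,1)$. For a $B^+$-module $M$ define
$$\theta:M^\vee\to\Lambda\otimes_{\varphi,\Lambda}M^\vee,\qquad\theta(\mu)=\sum_{u\in U_0/U_e}u\otimes\mu_u,\qquad\mu_u(m)=\mu(u\tau m).$$
Each term is independent of the representative $u$, and $\theta$ is $\Lambda$-linear and $\Gamma$-equivariant. The ring $\Lambda$ is free over $\varphi(\Lambda)$ on representatives of $U_0/U_e$, so $\theta$ is the dual of $(m_u)\mapsto\sum u\tau m_u$.

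**Proposition 1.** *Let $M$ be almost étale with $M^{U_0}$ finite. Then $D(M)=\mathcal O_{\mathcal E}\otimes_\Lambda M^\vee$ is naturally an étale $(\varphi,\Gamma)$-module of finite length. The contravariant functor $D$ turns inclusions of finite index into isomorphisms. It is exact if $F=\mathbf Q_p$.*

*Proof.* By (2.3), $D(M)$ is finitely generated. It is killed by a power of $p_L$, so it has finite length.

The element $y=u(1)-1$ of $\Lambda$ is nilpotent on every finite $\Lambda$-module, and its image $(1+\xi)^d-1$ is a unit of $\mathcal O_{\mathcal E}$. So a $\Lambda$-linear map with finite kernel and cokernel becomes bijective on inverting $y$, and therefore on tensoring with $\mathcal O_{\mathcal E}$. This proves the claim about inclusions.

It also applies to $\theta$. Indeed, up to an automorphism, $(m_u)\mapsto\sum u\tau m_u$ is a composite of $e$ maps, each a direct sum of copies of $\Phi_M$. We obtain a $\Gamma$-equivariant isomorphism
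$$\theta:D(M)\xrightarrow{\ \sim\ }\mathcal O_{\mathcal E}\otimes_\varphi D(M),$$
and we put $\varphi(x)=\theta^{-1}(1\otimes x)$. The image of $M^\vee$ generates a $\Gamma$-stable $o[[\xi]]$-lattice in $D(M)$, on which $\Gamma$ acts continuously because it does so on $M^\vee$. Hence $D(M)$ is an étale $(\varphi,\Gamma)$-module.

For $F=\mathbf Q_p$, the ring $\mathcal O_{\mathcal E}$ is flat over $\Lambda=o[[\xi]]$, which gives exactness. ∎

## 5. Representations of $G$

The characteristic of $F$ is again arbitrary. Let $I\subset K$ be the upper Iwahori subgroup and $I_1$ its pro-$p$ Sylow subgroup. Put
$$s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\omega=st .$$
Then $\omega$ normalizes $I$ and $I_1$, and we have $\omega^2\in Z$, $s\omega=t$ and $t\omega\in KZ$.

In the Bruhat–Tits tree, with vertex set $G/KZ$ and origin $x_0$, the element $\omega$ reverses the edge $\{x_0,t^{-1}x_0\}$. Removing this edge leaves the two halves $\mathcal T^+=B^+x_0$ and $\mathcal T^-=\omega\mathcal T^+=(B\setminus B^+)x_0$. Moreover
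$$\mathcal T^+=\{x_0\}\sqcup\bigsqcup_{u\in U(q)}ut\,\mathcal T^+ .\tag{5.1}$$

### 5.1. Finite presentation

Let $V$ be a finitely generated representation of $G$. A *lattice* of $V$ is a finitely generated $B^+$-submodule $M$ such that every vector of $V$ is carried into $M$ by a power of $t$.

If $V_0$ is a finite $KZ$-stable submodule generating $V$, then $\langle B^+V_0\rangle$ is a lattice. This holds because $G=BK$, and each $b\in B$ satisfies $t^nb\in B^+$ for large $n$.

Any two lattices $M,M'$ have finite index in the lattice $M+M'$. Indeed, if a finite $B_0Z$-stable $X$ generates $M$ and $t^nX\subset M'$, then $M\subset X_n+M'$. By (3.1), being almost étale and having finite $U_0$-invariants are independent of the lattice.

Given $V_0$, put $M=\langle B^+V_0\rangle$ and $M_n=\sum_{i\le n}\Phi^iV_0$. Let $\pi:J=\operatorname{ind}_{KZ}^GV_0\to V$ be the natural map, with kernel $R$. Split $J=J^+\oplus J^-$ according to support in $\mathcal T^\pm$, and let $J_n\subset J^+$ be the part supported within distance $n$ of $x_0$. Then
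$$\pi J^+=M,\qquad\pi J^-=\omega M,\qquad\pi J_n=M_n,\qquad J_{n+1}=V_0\oplus\bigoplus_u utJ_n .$$

**Proposition 2.** *The following are equivalent:*

a) *$R$ is finitely generated for some $V_0$;*

b) *the lattices of $V$ are almost étale;*

c) *$R$ is finitely generated for every $V_0$.*

*When they hold, $M\cap\omega M$ is finite.*

*Proof.* Suppose that $R$ is generated by a finite $KZ$-stable submodule $S$. The translate $gS$ depends only on the vertex $gx_0$, and is supported in a ball of fixed radius about it. For all but finitely many vertices, $gS$ therefore lies in $J^+$ or in $J^-$, and then its projection to $J^+$ is killed by $\pi$. So $\pi(\operatorname{pr}^+R)$ is finite, where $\operatorname{pr}^+:J\to J^+$ is the projection.

This finite module contains $M\cap\omega M$: if $m=\pi f^+=\pi f^-$ with $f^\pm\in J^\pm$, then $f^+-f^-\in R$. By (5.1), $(ut)^{-1}u'tM\subset\omega M$ for $u\ne u'$ in $U(q)$. So a relation $\sum ut\,m_u=0$ forces every $m_u$ into $M\cap\omega M$. This proves that a) implies b), and also the last assertion.

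Assume b), take any $V_0$, and choose $n$ such that $M_n$ is a core. Let $r\in R\cap J_{j+1}$ with $j>n$, and write $r=v+\sum ut f_u$ with $v\in V_0$ and $f_u\in J_j$. Then $\sum ut\,\pi f_u=-v\in M_n$. Hence $\pi f_u=\pi g_u$ for some $g_u\in J_n$, and
$$r=\Big(v+\sum ut\,g_u\Big)+\sum ut\,(f_u-g_u).$$
The first term lies in $R\cap J_{n+1}$, and each $f_u-g_u$ lies in $R\cap J_j$. By induction on $j$, the finite module $R\cap J_{n+1}$ generates $R\cap J^+$ over $B^+$. A power of $t$ carries any element of $R$ into $J^+$, so c) follows. Clearly c) implies a). ∎

### 5.2. Admissibility

For $a\ge1$, let $H_a$ be the group of elements of $K$ congruent modulo $p_F^a$ to an element of $U_0$. Thus $H_1=I_1$, and each $U_0$-fixed vector is fixed by some $H_a$.

**Lemma 3.** *The operator $A$ preserves $V^{H_a}$. If $X\subset V$ is $H_a$-stable, so is $\Phi X$.*

*Proof.* We have $H_a=U_0H_a^-$, where $H_a^-$ is the lower triangular part of $H_a$, and $t^{-1}H_a^-t\subset H_a$. Hence $H_atH_a=\bigsqcup_{u\in U(q)}utH_a$, and $H_a$ permutes these cosets. ∎

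**Proposition 3.** *A finitely presented $V$ with lattice $M$ is admissible if and only if $M^{U_0}$ is finite.*

*Proof.* We may take $M=\langle B^+V_0\rangle$, with a core $E=M_{n_0}$. Then $E_n=M_{n_0+n}$.

If $V$ is admissible, each vector of $M^{U_0}$ lies in some finite $A$-stable module $V^{H_a}$. So it is $A$-finite, and it lies in $E$ by Lemma 1 b).

Conversely, let $M^{U_0}$ be finite. Every $v\in V^{I_1}$ is $A$-finite, since $A^jv\in M^{U_0}$ for large $j$. We show that $V^{I_1}\subset E+\omega E$, which suffices by (2.2).

The group $KZ$ preserves the distance to $x_0$, so $KZ\cdot E_n\subset E_n+\omega E_n$. Since $ut\omega\in KZ$, we get
$$A\omega E_n\subset E_n+\omega E_n\qquad(n\ge 0).\tag{5.2}$$
Suppose that $v\in V^{I_1}$ is not in $E+\omega E$. As $V=M+\omega M$, there is $n\ge0$ such that $v$ lies in $E_{n+1}+\omega E_{n+1}$ but not in $E_n+\omega E_n$. After replacing $v$ by $\omega v$ if necessary, we have
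$$v\in m_0+\omega E_{n+1},\qquad m_0\in E_{n+1}\setminus E_n .$$
By Lemma 1 b), $Am_0\in E_{n+2}\setminus E_{n+1}$. By (5.2), $Av$ then has the same form as $v$, with $n+1$ in place of $n$. Inductively,
$$A^jv\in m_j+\omega M,\qquad m_j\in E_{n+j+1}\setminus E_{n+j}.$$
The $m_j$ are distinct and $M\cap\omega M$ is finite, so the $A^jv$ meet infinitely many classes modulo $\omega M$. This contradicts the $A$-finiteness of $v$. ∎

### 5.3. Proof of part 1

Let $V$ be admissible and finitely presented, with lattice $M$. By Propositions 2 and 3, Theorem 2 applies to $M$. A subrepresentation $W$ is generated by $W\cap M$, hence by $W\cap E$. So $V$ has finitely many subrepresentations, and in particular finite length.

For subrepresentations $W\subset W'$, the module $(W'\cap M)/(W\cap M)$ is almost étale with finite $U_0$-invariants, by Theorem 2. It is a lattice of $W'/W$. So $W'/W$ is finitely presented by Proposition 2 and admissible by Proposition 3.

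For the converse, it suffices to treat an extension $0\to V'\to V\to V''\to0$ with $V',V''$ admissible and finitely presented. Then $V$ is admissible, because taking invariants is left exact. Choose a finite $KZ$-stable $V_0\subset V$ containing generators of $V'$ and lifts of generators of $V''$. Present $V'$, $V$, $V''$ using $V_0\cap V'$, $V_0$ and the image of $V_0$. By the snake lemma, the three kernels form a short exact sequence. The outer two are finitely generated by Proposition 2 c), hence so is the middle one. ∎

### 5.4. Proof of part 2

Let $F/\mathbf Q_p$ be finite and $V\in\mathcal M^{apf}(G)$. Proposition 1 applies to every lattice of $V$. The lattices are directed under inclusion, and each inclusion induces an isomorphism on $D$. Put
$$\mathcal D(V)=\varprojlim_M D(M).$$
A morphism $f:V\to V'$ maps a lattice $M$ into a lattice of $V'$, for instance $f(M)+M'$ with $M'$ any lattice of $V'$. So $\mathcal D$ is a contravariant functor. We define $\mathcal V$ as its composite with Fontaine's equivalence.

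It remains to compare with the earlier definitions. For $M=\langle B^+V_0\rangle$, let
$$D^+=(V/\omega M)^\vee=\big(M/(M\cap\omega M)\big)^\vee .$$
This is the module $D_V(V_0)^*$ of [V1]. For $F=\mathbf Q_p$ it is the module $D^+_{W}(V)$ of [C, Ch. IV], with $W=V_0$. In both papers the $(\varphi,\Gamma)$-module of $V$ is $\mathcal O_{\mathcal E}\otimes_\Lambda D^+$, with $\varphi$ and $\Gamma$ induced by the contragredient actions of $\tau$ and $\Gamma$ on $D^+\subset V^\vee$.

By Proposition 2, $D^+$ has finite index in $M^\vee$. So $\mathcal O_{\mathcal E}\otimes_\Lambda D^+=D(M)$, compatibly with $\Gamma$ and with morphisms. For $u\in U_0\setminus U_e$, the element $\tau^{-1}u\tau$ carries $\mathcal T^+$ into $\mathcal T^-$. For $\mu\in D^+$ this gives $(\tau\mu)_u=0$, while $(\tau\mu)_1=\mu$. Thus $\theta(\tau\mu)=1\otimes\mu$, that is, $\varphi(\mu)=\tau\mu$. The constructions agree. ∎

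### 5.5. Proof of part 3

**Proposition 4.** *Every irreducible admissible representation $V$ of $GL(2,\mathbf Q_p)$ is finitely presented.*

*Proof.* The representation $V$ is killed by $p_L$. Define finite $B_0Z$-stable subspaces
$$X^{(0)}=V^{I_1},\qquad X^{(i+1)}=\big(\Phi X^{(i)}\big)^{I_1}.$$
They are nonzero by Lemma 3 and (2.1). They decrease, because $X^{(1)}\subset X^{(0)}$ and the construction preserves inclusions. So they stabilize at a nonzero $X\subset V^{I_1}$ with
$$X\subset\Phi X .$$
The $B^+$-module $N$ generated by $X$ is therefore the increasing union of the $\Phi^jX$, and $\Phi_N$ is surjective.

Now $\Phi^jX$ is a finite module over the principal ideal domain $k[[U_0]]=k[[\xi]]$, generated by $t^jX$. It is thus a direct sum of at most $\dim X$ cyclic modules, so $\dim(\Phi^jX)^{U_0}\le\dim X$. Hence $N^{U_0}$ is finite, and $N^\vee$ is finitely generated over $k[[\xi]]$ by (2.3).

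The dual of $\Phi_N$ is $\theta:N^\vee\to\Lambda\otimes_\varphi N^\vee$. It is an injection between finitely generated $k[[\xi]]$-modules of the same rank, so its cokernel is finite. Therefore $\ker\Phi_N$ is finite.

It remains to enlarge $N$ to a lattice. The spaces $X$ and $\omega X$ are $IZ$-stable. Since $K=I\sqcup\bigsqcup_u usI$ and $s\omega=t$, the $KZ$-span of $\omega X$ is
$$V_0=\omega X+\Phi X .$$
It generates $V$ by irreducibility, and it contains $X$. As $ut\omega\in KZ$, we get $\Phi(\omega X)\subset V_0\subset N+\omega X$. So the lattice $\langle B^+V_0\rangle$ equals $N+\omega X$, in which $N$ has finite index. This lattice is almost étale by (3.1), and Proposition 2 concludes. ∎

Let $F=\mathbf Q_p$. Part 1 gives $\mathcal M^{apf}(G)\subset\mathcal M^{alf}(G)$. Conversely, let $V$ be admissible of finite length. Since $o[[I_1]]$ is noetherian, its subquotients are admissible by (2.3) and (2.2). The irreducible ones are finitely presented by Proposition 4, so $V$ is finitely presented by part 1.

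Finally, let $0\to V'\to V\to V''\to0$ be exact in this category, and let $M$ be a lattice of $V$. By Theorem 2,
$$0\to M\cap V'\to M\to M/(M\cap V')\to0$$
is an exact sequence of lattices of $V'$, $V$, $V''$. So $\mathcal V$ is exact by Proposition 1. Its agreement with Colmez's functor was shown in §5.4. This completes the proof of Theorem 1. ∎
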